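\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Orb}{\mathcal{O}}

\begin{document}

\title[Simple $G$-graded algebras and Cramer's rule]{Simple $G$-graded algebras, their identities and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aljadeff and Haile proved that two finite dimensional $G$-simple
associative algebras over an algebraically closed field of
characteristic zero are $G$-graded isomorphic if they satisfy the same
graded identities. We give a short proof, valid in every
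characteristic. Cramer's rule converts polynomial relations among
structure constants into graded identities, so the two algebras have
the same orbit closure and therefore the same orbit. No structure
theory of graded algebras is used.
\end{abstract}

\maketitle

\section*{Introduction}

This article gives a short proof of the theorem of Aljadeff and Haile
\cite{AH} that a finite dimensional $G$-simple associative algebra over
an algebraically closed field can be recovered from its $G$-graded
identities. They worked in characteristic zero with an arbitrary group
$G$, after Koshlukov and Zaicev \cite{KZ} had settled the abelian case.
The ungraded counterpart is due to Kushkulei and Razmyslov \cite{KR}
for Lie algebras and to Drensky and Racine \cite{DR} for Jordan
algebras. Shestakov and Zaicev \cite{SZ} treated general
nonassociative algebras.

Several proofs are known. The one in \cite{AH} starts from the
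classification of Bahturin, Sehgal and Zaicev \cite{BSZ}, which
describes a $G$-simple algebra by a subgroup, a $2$-cocycle and a tuple
of group elements, and it extracts these data from the identities one
at a time. Karasik \cite{K} obtained the theorem again by constructing
graded central polynomials and proving a graded version of Posner's
theorem. For abelian $G$, Bianchi and Diniz \cite{BD}, following
\cite{SZ}, avoid the classification by studying the graded centroid of
a central localization of the algebra of generic elements. The shortest
deduction we know is that of Bahturin and Yasumura \cite{BY}. They
regard the projections onto the homogeneous components as unary
operations and then quote Razmyslov's theorem \cite[\S5]{Ra}, which is
the same assertion for algebras of arbitrary signature. The difficulty
then lies in that theorem, which rests on the theory of Capelli
identities and of central closures of prime algebras. The proof below
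uses none of these results.

We fix the terminology needed for the statement. Throughout, $F$ is an
algebraically closed field and $G$ is a group. Algebras are associative
(except in section 3) and are not assumed to have an identity element.
A $G$-graded algebra is an $F$-algebra $A=\bigoplus_{g\in G}A_g$ with
$A_gA_h\subseteq A_{gh}$. It is $G$-simple if $A^2\neq0$ and its only
homogeneous ideals are $0$ and $A$. A graded polynomial is a
noncommutative polynomial over $F$, without constant term, in variables
each of which carries a degree in $G$. There are countably many
variables of each degree. An evaluation in $A$ is graded if the
variables of degree $g$ receive values in $A_g$. We write $\Id_G(A)$
for the set of graded polynomials that vanish under all graded
evaluations in $A$.

\medskip

\noindent THEOREM:
Suppose that $F$ is algebraically closed, of any characteristic, and
that $A$ and $B$ are finite dimensional $G$-simple $F$-algebras. Then
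$\Id_G(A)=\Id_G(B)$ if and only if $A\cong B$ as $G$-graded algebras.

\medskip

The idea is to compare structure constants directly. A polynomial $f$
that alternates on a whole basis behaves like a determinant, so by
Cramer's rule each structure constant is the ratio of a value of
another polynomial to a value of $f$. On clearing denominators, an
equation satisfied by the structure constants of $B$ in all graded
bases becomes an identity of $B$. It is then an identity of $A$, and
if $f$ takes a nonnilpotent value on $A$ we can cancel the denominators
again. Simplicity is needed only to produce such an $f$.

The separate ingredients are old. The use of alternating polynomials as
determinants is a standard device of PI theory, due above all to
Razmyslov (see \cite{Ra} and \cite{Ro}), and such polynomials detect
the dimensions of the homogeneous components in the first step of
\cite{AH}. The density theorem is applied to the algebra of
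multiplications in \cite{BD}, and orbits of structure constants are the
usual language of degenerations of algebras (see \cite{Ga}). The
closest earlier arguments are those of \cite{Ra}, \cite{SZ} and
\cite{BD}, which compare the two algebras over a large extension field
by way of a generic algebra. Our point is that the generic algebra, its
localization and the change of field can all be replaced by the single
identity \eqref{Q} below.

Section 1 contains the three textbook facts that we quote and two easy
lemmas, and section 2 contains the proof. In section 3, which is not
needed for the theorem, we note that the argument also covers
nonassociative algebras.

\section{Preliminaries}

Apart from linear algebra, the following is all that we take from the
literature.

\begin{theorem}\label{facts}
\leavevmode
\begin{enumerate}
\item \textup{(Burnside, see \cite[\S7]{L})} Let $V\neq0$ be a finite
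dimensional $F$-space and $R$ a unital subalgebra of $\End_F(V)$. If
$Rv=V$ for every nonzero $v\in V$, then $R=\End_F(V)$.

\item \textup{(See \cite[\S4]{L})} A finite dimensional associative
algebra all of whose elements are nilpotent is nilpotent.

\item \textup{(See \cite[1.8]{Bo})} When an algebraic group acts on a
variety over $F$, every orbit is open in its Zariski closure.
\end{enumerate}
\end{theorem}

Fix $g_1,\dots,g_n\in G$, with repetitions allowed, and put
$$I=\{(i,j,k) : g_ig_j=g_k\}.$$

\begin{definition}
A \emph{graded tuple} in a $G$-graded algebra $B$ is a tuple
$b=(b_1,\dots,b_n)$ with $b_i\in B_{g_i}$. If it is a basis of $B$ we
call it a \emph{graded basis}. Its structure constants, defined by
$$b_ib_j=\sum_{k:\ g_k=g_ig_j}c_{ijk}(b)\,b_k,$$
then form a point $c(b)$ of the affine space $F^I$. We set
$$\Orb(B)=\{c(b) : b \text{ is a graded basis of } B\}\subseteq F^I.$$
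\end{definition}

\begin{lemma}\label{orbits}
Let $A$ and $B$ be $G$-graded algebras that have graded bases. If
$\Orb(A)$ and $\Orb(B)$ have the same Zariski closure, then $A$ and $B$
are $G$-graded isomorphic.
\end{lemma}

\begin{proof}
Grade $V=F^n$ by giving the $i$-th standard vector the degree $g_i$.
Then $F^I$ is the space of bilinear products on $V$ that respect the
grading. The algebraic group $\prod_g\GL(V_g)$ acts on it by change of
basis, and $\Orb(A)$ is an orbit. By Theorem \ref{facts}(3), $\Orb(A)$
is a nonempty open subset of the common closure, so it meets the dense
subset $\Orb(B)$. Thus $c(a)=c(b)$ for some graded bases $a$ of $A$ and
$b$ of $B$, and $a_i\mapsto b_i$ is a graded isomorphism.
\end{proof}

Now let $x=(x_1,\dots,x_n)$ be variables of degrees $g_1,\dots,g_n$,
and let $y$ stand for a finite list of further graded variables. We say
that a graded polynomial $f(x;y)$ is \emph{alternating in $x$} if it is
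linear in each $x_i$ and becomes zero when two of the $x_i$ of the same
degree are identified. For $\tau=(i,j,k)\in I$ we put
$$f_\tau(x;y)=f(x_1,\dots,x_{k-1},\,x_ix_j,\,x_{k+1},\dots,x_n;\,y).$$

\begin{lemma}[Cramer's rule]\label{cramer}
Let $f(x;y)$ be alternating in $x$. Let $b$ be a graded tuple in a
$G$-graded algebra $B$ and let $y=v$ be a graded evaluation in $B$.
\begin{enumerate}
\item If $b$ is linearly dependent, then $f(b;v)=0$.
\item If $b$ is a basis of $B$, then $f_\tau(b;v)=c_\tau(b)f(b;v)$ for
all $\tau\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) some $b_k$ is a linear combination of the other $b_l$ of
the same degree. When we expand in the $k$-th argument, every term has
a repeated entry and vanishes. In case (2) we expand
$b_ib_j=\sum_l c_{ijl}(b)b_l$ in the $k$-th argument, and the terms
with $l\neq k$ vanish for the same reason.
\end{proof}

\section{Proofs}

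Isomorphic graded algebras clearly have the same graded identities, so
only the converse needs proof. There are three steps.

\begin{enumerate}
\item Multiplication operators separate the elements of a graded basis
of a $G$-simple algebra.
\item Alternating a product of such operators gives a polynomial with a
nonnilpotent value.
\item This polynomial carries equations for structure constants from
one algebra to the other.
\end{enumerate}

Let $A$ be a finite dimensional $G$-simple algebra. Choose any basis
$a=(a_1,\dots,a_n)$ of $A$ consisting of homogeneous elements, and use
their degrees as the $g_1,\dots,g_n$ of section 1. By a \emph{monomial
operator} on $A$ we mean a map $z\mapsto pzq$, where each of the
coefficients $p$ and $q$ is either a homogeneous element of $A$ or is
omitted. These operators include the identity and are closed under
composition, so their linear span $M$ is a unital subalgebra of
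$\End_F(A)$.

\begin{lemma}\label{separate}
For every $w\in A$ and every $i$ there is $T_i\in M$ such that
$T_i(a_i)=w$, and $T_i(a_j)=0$ whenever $j\neq i$ and $g_j=g_i$.
\end{lemma}

\begin{proof}
Put $g=g_i$. For $0\neq z\in A_g$ the space $Mz$ is a nonzero
homogeneous ideal, so $Mz=A$. Let $R$ be the span of those monomial
operators that map $A_g$ into itself. It is a unital subalgebra of $M$.
Any other monomial operator maps $A_g$ into some $A_h$ with $h\neq g$,
so taking components of degree $g$ in $Mz=A$ gives $Rz=A_g$. By Theorem
\ref{facts}(1), every linear endomorphism of $A_g$ is the restriction
of an element of $R$. In particular some $\pi\in R$ fixes $a_i$ and
kills the other $a_j$ of degree $g$. Since $Ma_i=A$, there is $S\in M$
with $S(a_i)=w$. Take $T_i=S\pi$.
\end{proof}

\begin{lemma}\label{determinant}
There are a graded polynomial $f(x;y)$, alternating in $x$, and a
graded evaluation $y=u$ in $A$ such that $f(a;u)$ is not nilpotent.
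\end{lemma}

\begin{proof}
Since $A^2$ is a nonzero homogeneous ideal, $A^2=A$ and $A$ is not
nilpotent. By Theorem \ref{facts}(2) it contains a nonnilpotent element
$w$. (If $A$ has an identity element, one may take $w=1$.) Choose
$T_1,\dots,T_n$ for this $w$ by Lemma \ref{separate}. Write each $T_i$
as a linear combination of monomial operators and replace every
coefficient $p$ or $q$ by a new variable of the same degree. This gives
linear operators $\widetilde T_i$ on graded polynomials. Let $y$ be the
list of new variables and $u$ the list of the coefficients they
replace. Put
\begin{equation}\label{f}
f(x;y)=\sum_{\sigma}\sgn(\sigma)\,
\widetilde T_1(x_{\sigma(1)})\,\widetilde T_2(x_{\sigma(2)})\cdots
\widetilde T_n(x_{\sigma(n)}),
\end{equation}
where $\sigma$ runs over the permutations with $g_{\sigma(i)}=g_i$ for
all $i$. This polynomial is linear in each $x_i$. If two of the $x_i$
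of the same degree are identified, its terms cancel in pairs, so it is
alternating in $x$. At $x=a$, $y=u$ the $i$-th factor becomes
$T_i(a_{\sigma(i)})$, which is $w$ if $\sigma(i)=i$ and is $0$
otherwise. Hence $f(a;u)=w^n$.
\end{proof}

We come to the main step. Here $B$ is not required to be $G$-simple.

\begin{proposition}\label{transfer}
Let $B$ be a finite dimensional $G$-graded algebra such that
$\Id_G(B)\subseteq\Id_G(A)$.
\begin{enumerate}
\item We have $\dim A_g\leq\dim B_g$ for all $g\in G$.
\item If equality holds for all $g$, then $c(a)$ lies in the Zariski
closure of $\Orb(B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $f$ and $u$ from Lemma \ref{determinant}. If $\dim B_g<\dim A_g$
for some $g$, then every graded tuple in $B$ is linearly dependent. By
Lemma \ref{cramer}(1), $f$ is an identity of $B$ and hence of $A$,
which contradicts $f(a;u)\neq0$. This proves (1).

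For (2), let $P$ be a polynomial in commuting variables $t_\tau$,
$\tau\in I$, that vanishes on $\Orb(B)$. We must show that $P(c(a))=0$.
Write $P$ as a sum of terms $\lambda\,t_{\tau_1}\cdots t_{\tau_r}$ with
$\lambda\in F$, and choose a positive integer $d$ larger than every $r$
that occurs. Replacing these terms one by one, we form the graded
polynomial
\begin{equation}\label{Q}
Q(x;y)=\sum\lambda\,f_{\tau_1}\cdots f_{\tau_r}\,f^{\,d-r}.
\end{equation}
If $b$ is a graded basis of either $A$ or $B$, and $y=v$ is a graded
evaluation in the same algebra, then Lemma \ref{cramer}(2) gives
\begin{equation}\label{value}
Q(b;v)=P(c(b))\,f(b;v)^d.
\end{equation}

We claim that $Q$ is an identity of $B$. Let $b$ be a graded tuple in
$B$. If $b$ is a basis, then $P(c(b))=0$, and $Q(b;v)=0$ by
\eqref{value}. If not, then $b$ is linearly dependent because
$\dim B=n$. In that case $f(b;v)=0$, and again $Q(b;v)=0$, since $f$ is
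a factor of every term of \eqref{Q}. This proves the claim.

It follows that $Q$ is an identity of $A$, and \eqref{value} yields
$$0=Q(a;u)=P(c(a))\,f(a;u)^d.$$
As $f(a;u)$ is not nilpotent, the scalar $P(c(a))$ is zero.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose $A$ and $B$ are $G$-simple and $\Id_G(A)=\Id_G(B)$. Applying
Proposition \ref{transfer}(1) in both directions we get
$\dim A_g=\dim B_g$ for all $g$, so both algebras have graded bases
with the same degrees $g_1,\dots,g_n$. Part (2) applies to every graded
basis of $A$ and shows that $\Orb(A)\subseteq\overline{\Orb(B)}$. By
symmetry $\Orb(B)\subseteq\overline{\Orb(A)}$. The two closures are
therefore equal, and Lemma \ref{orbits} completes the proof.
\end{proof}

\begin{remark}
Nothing is lost by including $A^2\neq0$ in the definition of
$G$-simplicity. Without that condition the only further algebras are
those of dimension at most one with zero product. Identities recognize
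them: $A^2=0$ exactly when every product of two variables is an
identity, and $A_g=0$ exactly when a variable of degree $g$ is an
identity.
\end{remark}

\begin{remark}
The proof in \cite{AH} gives additional information, for it shows how
the subgroup, the cocycle and the tuple can be read from explicit
polynomials. The argument above never meets these data and says nothing
about them.
\end{remark}

\section{Nonassociative algebras}

We close by showing that the same proof gives the following theorem of
Bahturin and Yasumura \cite{BY}, again without appeal to Razmyslov's
theorem. It contains the results of \cite{SZ} and \cite{BD}. Graded
polynomials are now taken in the free nonassociative algebra.

\begin{proposition}
Let $G$ be a semigroup and let $A$ and $B$ be finite dimensional
$G$-simple algebras over $F$, not necessarily associative. If
$\Id_G(A)=\Id_G(B)$, then $A$ and $B$ are $G$-graded isomorphic.
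\end{proposition}

\begin{proof}
Lemmas \ref{orbits} and \ref{cramer} use neither associativity nor
inverses in $G$. Let a monomial operator now mean a composite, possibly
empty, of left and right multiplications by homogeneous elements. Then
Lemma \ref{separate} holds with the same proof.

What we lack is a nonnilpotent element, and we make up for it by
changing the product. Choose homogeneous $p,q\in A$ with $w=pq\neq0$.
Since $w$ is homogeneous, $Mw=A$, so there are $S,S'\in M$ with
$S(w)=p$ and $S'(w)=q$. Form $\widetilde S$ and $\widetilde S'$ as in
Lemma \ref{determinant}, adding the new variables to $y$ and the
coefficients they replace to $u$. For graded polynomials $\phi$ and
$\psi$ define
$$\phi\circ\psi=\widetilde S(\phi)\,\widetilde S'(\psi).$$
Any graded evaluation of $y$ in an algebra turns $\circ$ into a
bilinear operation on that algebra. For the evaluation $y=u$ in $A$ we
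have $w\circ w=pq=w$.

Now choose the $T_i$ for this $w$, and form the products and powers
displayed in \eqref{f} and \eqref{Q} with $\circ$, bracketing from the
left. The polynomials $f_\tau$ are still obtained by substituting the
ordinary product $x_ix_j$ for $x_k$. Then $f$ is alternating in $x$ and
$f(a;u)=w$. By bilinearity, \eqref{value} holds with the power taken
with respect to $\circ$, and $Q(b;v)=0$ whenever $f(b;v)=0$. In
particular $Q(a;u)=P(c(a))\,w$. The proofs of Proposition
\ref{transfer} and of the Theorem now apply unchanged.
\end{proof}

\end{document}
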